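\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\rdv}{\mathsf{read}}
\newcommand{\wrv}{\mathsf{write}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\SG}{\textsc{Snake Game}}

\begin{document}

\title{An Almost Optimal Algorithm for Motion Planning of Snake-Like Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \SG\ problem, a robot occupies a path on $k$ vertices in a graph with $n$ vertices and $m$ edges, and has to crawl head first to a prescribed position without running into itself. Gupta, Sa'ar and Zehavi showed that a shortest route can be found in time $k^{\OO(k)}n^3\log^2 n$. We give a deterministic algorithm that does so in time $(k!+n+m)^{1+o(1)}$. Thus the factorial cost is added to the size of the environment rather than multiplied by it. This bound is optimal up to the $o(1)$ term, with no complexity assumption, for algorithms that print the route: we construct instances whose shortest route has $(k!)^{1-o(1)}$ moves. For the decision problem, we show that a running time of $k^{(1-\varepsilon)k}n^{\OO(1)}$ would give an exponential speed-up for every linear-space computation. Both lower bounds hold even when the snake covers all but a constant number of vertices.
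\end{abstract}

\section{Introduction}

In a motion planning problem, an agent has to pass from one configuration to another through legal intermediate configurations. When the agent is long and flexible, such as a snake-like robot or a train of wagons, its own body is one of the obstacles. Which moves are legal then depends on the recent history of the motion, and the number of configurations is far larger than the environment.

The \SG\ problem isolates this difficulty. The environment is an undirected graph with $n$ vertices and $m$ edges, and the snake is a simple path on $k$ vertices. In one move, the head advances along an edge and the tail gives up its vertex; the result must again be a simple path. The objective is to decide whether a given initial position can reach a given final position. De Biasi and Ophelders~\cite{BO} introduced the problem and proved that it is \textsf{PSPACE}-complete on grid graphs.

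Gupta, Sa'ar and Zehavi~\cite{GSZ} proved that \SG\ is fixed-parameter tractable (\textsf{FPT}) with respect to $k$. Their main theorem solves the problem, and finds a shortest route, in time $k^{\OO(k)}n^3\log^2n$. This leaves open whether a superexponential dependence on $k$ is needed, what the right constant in the exponent is, and how this cost interacts with the size of the graph. We answer these questions for the task of finding a route.

\subsection{Our Contribution and Methods}

\noindent{\bf FPT Algorithm.} Our main result (Theorem~\ref{thm:alg}) is a deterministic algorithm that solves \SG, and prints a shortest route if there is one, in time
\[
(\log k)^{\OO(k)}\cdot(k!+n+m)\cdot\log^{\OO(1)}n\;=\;(k!+n+m)^{1+o(1)}.
\]
A pruned search of the configuration graph spends about $k!$ time per edge, because it has to remember the order in which the snake occupies its vertices. We therefore run such a search only on a small part of the graph. To find this part, we cut a shortest route at its visits to vertices of the initial and final positions. We show that the resulting subwalks can be rerouted through $(\log k)^{\OO(k)}\log^{\OO(1)}n$ vertices and long walks, each long walk being traversed as a single step. These vertices and walks can be computed without enumerating orders.

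\medskip
\noindent{\bf Length of Routes.} Our second result (Theorem~\ref{thm:long}) is that, for every large $k$, some solvable instance on $k+\OO(1)$ vertices requires $k!/(\log k)^{\OO(k)}$ moves. Hence our running time is almost linear in the size of the input plus the worst-case size of the output. In the proof, the snake stores $(1-o(1))k\log k$ bits in the order of its vertices. The difficulty is to read these bits, since vacating even one vertex lets the snake reorder many others. We read them without vacating any: the snake is offered a detour on two extra vertices, which it can take only if it currently uses a specified edge.

\medskip
\noindent{\bf Hardness of the Decision Problem.} The same construction simulates any deterministic computation on $(1-o(1))k\log k$ bits. Consequently (Theorem~\ref{thm:dec}), if \SG\ can be decided in time $k^{ck}n^{\OO(1)}$, then the outcome of every computation on $N$ bits can be determined in time $2^{(c+o(1))N}$. For $c<1$, this would beat direct simulation by an exponential factor. It also follows that \SG\ is \textsf{PSPACE}-complete for a constant value of $n-k$.

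\subsection{Related Works in Parameterized Complexity}

The head of a snake traces a walk without short cycles, and such walks have been studied under other names. Irnich and Villeneuve~\cite{IV} gave a labeling algorithm for shortest paths with $k$-cycle elimination that keeps $k^{\OO(k)}$ labels per state. For \SG, this approach leads to a bound of the form $k^{\OO(k)}(n+m)$, which avoids our polylogarithmic factor when $k$ is constant. Fluschnik, Kellerhals and Renken~\cite{FKR} used ordered representative families to find a walk of length at most $\ell$ in a vertex-colored digraph, in which any $r+1$ consecutive colors differ, in time $\OO((er)^{\omega r}\ell m)$; here $\omega$ is the matrix multiplication exponent. In all of these bounds, a factor $k^{\Omega(k)}$ multiplies the size of the graph. Demaine et al.~\cite{DEH} proved fixed-parameter tractability for a path that may slide in both directions, and Graafsma, Manthey and Skopalik~\cite{GMS} studied a snake that grows.

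Fluschnik et al.\ also proved a superexponential lower bound under the Exponential Time Hypothesis. It concerns colored digraphs and does not cover \SG. A recent preprint~\cite{After} reports a subexponential parameterized algorithm for finding undirected paths, which is at odds with that hypothesis. Our results use neither the hypothesis nor the preprint.

We borrow several ideas. The search in Section~\ref{sec:search} combines the order-sensitive color-coding of~\cite{GSZ}, which builds on~\cite{AYZ}, with the marking procedure for representative families of Fomin et al.~\cite{FLPS}. The count in Lemma~\ref{lem:task} follows the probabilistic proofs of set-pair inequalities~\cite{Bol,Tuza}. The order of positions in Lemma~\ref{lem:small} comes from exact algorithms for bandwidth~\cite{Fei,CP}. Lemma~\ref{lem:loops} reroutes between a first and a last visit, as is done for walls in~\cite{GSZ}. In Section~\ref{sec:lower}, the snake follows its own tail through a ring of gadgets, as in the hardness proofs of~\cite{BO,DEH}, and deterministic machines are run in both directions, as in~\cite{LP}.

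\section{Preliminaries}

We write $[t]=\{1,\ldots,t\}$, and $[i,j]$ for the set of integers from $i$ to $j$. Logarithms are to base~$2$.

\paragraph{Graphs.} The input graph $G$ is simple and undirected, with $n$ vertices and $m$ edges. A walk is a sequence of vertices, called its \emph{entries}, in which consecutive entries are adjacent. Its \emph{size} is the number of entries, and its \emph{length} is its size minus one. We write $WW'$ for the sequence $W$ followed by the sequence $W'$. If $W$ ends where $W'$ begins, then $W\circ W'$ is their concatenation with the common entry written once.

\paragraph{Snake Game.} An instance is a quadruple $\langle G,k,\init,\fin\rangle$, where $\init$ and $\fin$ are configurations. A \emph{configuration} is a simple path on $k$ vertices, which we write from tail to head (the reverse of the convention in~\cite{GSZ}). A \emph{move} takes a configuration $(v_1,\ldots,v_k)$ to a configuration $(v_2,\ldots,v_k,v)$. In particular, $v=v_1$ is allowed. We assume $k\ge3$, since breadth-first search handles smaller $k$.

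\begin{definition}[{\bf Snake Walk and Route}]
A \emph{snake walk} is a walk in which equal entries are at least $k$ positions apart. A \emph{route} with $\ell\geq1$ moves is a snake walk of size $k+\ell$ that begins with $\init$ and ends with $\fin$.
\end{definition}

Routes correspond exactly to sequences of moves from $\init$ to $\fin$, so \SG\ asks whether a route exists.

\paragraph{Color-Coding.} We use perfect hash families and universal sets.

\begin{proposition}[\cite{NSS}]\label{prop:nss}
Given a set $V$ of size $n\ge2$ and an integer $q\geq1$, the following families of size $2^{\OO(q)}\log n$ can be constructed in time $2^{\OO(q)}n\log n$.
\begin{enumerate}[(i)]
\item A family of functions $V\to[q]$ such that, on every set of size at most $q$, some member is injective.
\item A family of subsets of $V$ such that, for all disjoint $A,B\subseteq V$ with $|A|+|B|\le q$, some member contains $A$ and avoids $B$.
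\end{enumerate}
\end{proposition}

For $V=V(G)$, let $\mathcal F$ be the first family with $q=k$, and let $\mathcal Z$ be the second family with $q=2k$.

\paragraph{Logarithmic Space.} The lower bounds use the following classical characterization.

\begin{proposition}[\cite{Har}]\label{prop:heads}
Every language decidable in deterministic logarithmic space is accepted by a deterministic finite automaton with a constant number of two-way read-only heads.
\end{proposition}

\section{FPT Algorithm with Additive Running Time}

In this section, $\lambda$ stands for any quantity bounded by $(\log k)^{\OO(k)}\log^{\OO(1)}n$. As with $\OO$-notation, different occurrences may differ. In particular, $\lambda$ absorbs $2^{\OO(k)}$ and $\lambda^{\OO(1)}$.

We first show how to find a shortest route assembled from a small set of walks, called \emph{links} (Section~\ref{sec:search}). We then develop the tools for computing a sufficient set of links (Sections~\ref{sec:cores} and~\ref{sec:passes}).

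\subsection{Searching with a Small Set of Links}\label{sec:search}

\begin{lemma}\label{lem:search}
Let $\mathcal L$ be a set of at most $\lambda$ snake walks, each of length between $1$ and $\lambda n$. In time $\lambda(k!+n)$, we can find a shortest route of the form $\init\circ L_1\circ\cdots\circ L_d\circ\fin$, with $d\ge0$ and $L_i\in\mathcal L$, or report that none exists. The route is returned as a list of $d\le\lambda k!$ links.
\end{lemma}

\begin{proof}
A \emph{signature} of a configuration $\conf=(v_1,\ldots,v_k)$ is a tuple $(v_k,Z,f,f(v_1),\ldots,f(v_k))$, where $Z\in\mathcal Z$ contains $V(\conf)$ and $f\in\mathcal F$ is injective on $V(\conf)$.

We run Dijkstra's algorithm on configurations, starting from $\init$. When a configuration is extracted from the queue, we discard it if all its signatures are already marked. Otherwise, we \emph{keep} it and mark its signatures. For every link $L$ such that $\conf\circ L$ is a snake walk, we then insert the last $k$ entries of this walk, with the distance increased by the length of $L$. When the queue is empty, we choose a kept configuration $\conf$ of least distance such that $\conf\circ\fin$ is a snake walk, and trace back its links.

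Suppose that $\conf$ is discarded and $\conf\circ Y$ is a snake walk. We claim that $\conf'\circ Y$ is a snake walk for some previously kept $\conf'$. Let $B$ be the set of the first $k$ entries of $Y$. Choose $Z\in\mathcal Z$ that contains $V(\conf)$ and avoids $B\setminus V(\conf)$, and choose $f\in\mathcal F$ injective on $V(\conf)$. The resulting signature was marked by some $\conf'=(v'_1,\ldots,v'_k)$ with the same head. If $v'_i\in B$, then $v'_i\in V(\conf)$ by the choice of $Z$, and hence $v'_i=v_i$ by the choice of $f$. So any forbidden repetition in $\conf'\circ Y$ would also occur in $\conf\circ Y$. This proves the claim.

Now let $L_1,\ldots,L_d$ be an optimal list. Configurations are extracted in order of distance. By the claim and induction on $i$, some kept configuration has distance at most the total length of $L_1,\ldots,L_i$ and can be continued by $L_{i+1}\circ\cdots\circ L_d\circ\fin$. The case $i=d$ gives correctness.

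At most $|\mathcal Z||\mathcal F|k!$ configurations are kept with any given head, so each link is tried at most $\lambda k!$ times. A trial inspects only the length and the first and last $k$ entries of the link. With marks stored in a search tree, each trial and each extraction takes time $\lambda$. Finally, $d$ is at most the number of kept configurations.
\end{proof}

\subsection{Reducing the Number of Relevant Vertices}\label{sec:cores}

We next show that walks of length $\OO(k)$ between two given vertices can be confined to $(\log k)^{\OO(k)}$ vertices. We state this for weighted sequences, so that a single step can later stand for a long walk.

\begin{definition}[{\bf Template}]
A \emph{template} over a set $V$ has positions $0,\ldots,\ell$ with $\ell\le64k$. It specifies a domain $V_x\subseteq V$ for each position $x$, a cost function $\omega_x:V\times V\to\mathbb N_0\cup\{\infty\}$ for each $x\in[\ell]$, and a set of \emph{conflicting} pairs of distinct positions.

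A \emph{segment} on $[i,j]$ is a sequence $P=(p_i,\ldots,p_j)$ such that $p_x\in V_x$ for all $x$, conflicting positions have different entries, and the \emph{cost} $\sum_{i<x\le j}\omega_x(p_{x-1},p_x)$ is finite. A \emph{query} specifies an interval and a set of permitted entries for each of its positions, and asks for a cheapest segment that obeys these restrictions.
\end{definition}

\begin{definition}[{\bf Substitute and Core}]
Let $P$ and $Q$ be segments on the same interval with the same first and last entries, and let $B\subseteq V$. We say that $Q$ \emph{clashes} with $(P,B)$ at position $x$ if $q_x\in B$ and $q_x\ne p_x$. If there is no clash and $Q$ costs no more than $P$, then $Q$ is a \emph{$B$-substitute} for $P$.

An \emph{$(s,t)$-core} is a set $U\supseteq\{s,t\}$ such that every segment on $[0,\ell]$ from $s$ to $t$ has, for every $B$ of size at most $64k$, a $B$-substitute with all entries in $U$.
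\end{definition}

For a fixed $B$, being a $B$-substitute is a reflexive and transitive relation.

Put $r=\lceil\log k\rceil\ge2$. A \emph{task} is a tuple $(i,j,a,b,D)$ with $i<j$. Its segments are the segments on $[i,j]$ from $a$ to $b$ whose interior entries avoid $D$. The interior positions within distance $r$ of $i$ or $j$ form the \emph{rim}, and the other interior positions form the \emph{middle}.

\begin{lemma}\label{lem:task}
Given a task, we can compute a set $X\subseteq V\setminus D$ of size $r^{\OO(r)}$, using $2^{\OO(k)}$ queries and additional time $\lambda$, such that the following holds. If $P$ is a segment of the task whose middle avoids $X$, and $|B\cap X|<r$, then $P$ has a $B$-substitute whose interior lies in $X$.
\end{lemma}

\begin{proof}
We choose segments $Q_1,Q_2,\ldots$ of the task greedily. Let $X_h$ be the set of interior entries of $Q_1,\ldots,Q_h$. Call a pair $(P,B')$ \emph{open at stage $h$} if
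\begin{itemize}
\item $P$ is a segment of the task whose middle avoids $X_h$,
\item $B'\subseteq X_h$ and $|B'|<r$, and
\item each of $Q_1,\ldots,Q_h$ clashes with $(P,B')$.
\end{itemize}
If there is an open pair, let $(Q_{h+1},B_{h+1})$ be one whose segment is cheapest. Otherwise, stop and return $X=X_h$.

We first bound the number $H$ of chosen segments. For every $v\in V$ and every rim position $x$, toss an independent coin $(v,x)$ that shows heads with probability $1/r$. Let $E_h$ be the following event: for every rim position $x$, the coin of the entry of $Q_h$ at $x$ shows heads, and the coins $(v,x)$ of all other $v\in B_h$ show tails. There are at most $2r$ rim positions, so
\[
\Pr[E_h]\ge\Bigl(\tfrac1r\bigl(1-\tfrac1r\bigr)^{r-1}\Bigr)^{2r}\ge(er)^{-2r}.
\]
Suppose that $h<h'$ and that both $E_h$ and $E_{h'}$ occur. The clash of $Q_h$ with $(Q_{h'},B_{h'})$ cannot be in the rim, so $B_{h'}$ meets the middle of $Q_h$. The chosen segments have pairwise disjoint middles, and $|B_{h'}|<r$. Hence at most $r$ of the events occur at once. Taking expectations gives $H\le r(er)^{2r}$. Since $k\le2^r$, we get $|X|\le64kH=r^{\OO(r)}$.

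To find a cheapest open pair, we enumerate $B'$ and, for each rim position, either its entry in $X_h$ or the fact that its entry lies outside $X_h$. These choices determine all clashes, so each choice needs one query. There are at most $(|X|+1)^{3r}=2^{\OO(r^2\log r)}\le2^{\OO(k)}$ choices.

Finally, let $P$ and $B$ be as in the statement. The pair $(P,B\cap X_h)$ is open at stage $0$ but not at the last stage. Let $h$ be the first stage at which it is not open. It was open at stage $h-1$, so $Q_h$ costs no more than $P$. The segments $Q_1,\ldots,Q_{h-1}$ still clash with it, so $Q_h$ does not. As the interior of $Q_h$ lies in $X_h$, the segment $Q_h$ is a $B$-substitute for $P$.
\end{proof}

When Lemma~\ref{lem:task} does not apply to a pair $(P,B)$, the set $X$ either splits $P$ far from its ends or contains $r$ elements of $B$. Each of these can happen only $\OO(k/r)$ times along a recursion.

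\begin{lemma}\label{lem:core}
Given a template and $s,t\in V$, we can compute an $(s,t)$-core of size $(\log k)^{\OO(k)}$, using $(\log k)^{\OO(k)}$ queries and additional time $\lambda$.
\end{lemma}

\begin{proof}
We build a tree of tasks of depth $\lfloor200k/r\rfloor$ with root $(0,\ell,s,t,\emptyset)$. At a task $(i,j,a,b,D)$, we compute the set $X$ of Lemma~\ref{lem:task}. Its children are all tasks $(i',j',a',b',D\cup X)$ with $i\le i'<j'\le j$ and $a',b'\in X\cup\{a,b\}$. Each task has $r^{\OO(r)}$ children, so there are $r^{\OO(k)}$ tasks. Let $U$ consist of $s$, $t$ and all the sets $X$.

Fix a segment from $s$ to $t$ and a set $B$ with $|B|\le64k$. Among the $B$-substitutes for this segment, let $P$ have the fewest positions with entries outside $U$. Suppose that $p_x\notin U$ for some $x$, and put $B^+=B\cup\{p_0,\ldots,p_\ell\}$. Starting at the root, we descend through tasks $(i,j,a,b,D)$ such that $i<x<j$ and $(p_i,\ldots,p_j)$ is a segment of the task.

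Suppose that the middle of this segment avoids $X$ and that $|B^+\cap X|<r$. Replace the segment by the $B^+$-substitute of Lemma~\ref{lem:task}. Every changed entry is now outside $B^+$, so it conflicts with no entry in the rest of $P$. We obtain a $B$-substitute with fewer positions outside $U$, a contradiction.

Hence the middle meets $X$, or $|B^+\cap X|\ge r$. Let $i'<x$ and $j'>x$ be the nearest interior positions with entries in $X$, taking $i'=i$ or $j'=j$ if there is none on that side. Pass to the task $(i',j',p_{i'},p_{j'},D\cup X)$. In both cases, the nonnegative quantity $(j-i)+|B^+\setminus D|$ decreases by at least $r$. It is at most $200k$ at the root, so it is less than $r$ at a leaf. There it cannot decrease by $r$, a contradiction.
\end{proof}

It remains to answer queries. We first do so in polynomial time, and then use cores to make the time almost linear.

\begin{lemma}\label{lem:small}
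Suppose that two positions conflict exactly when their distance is less than $k$, and that costs can be evaluated in time $\lambda$. Then a query can be answered in time $\lambda|V|^{\OO(1)}$.
\end{lemma}

\begin{proof}
Try every coloring from Proposition~\ref{prop:nss}(i) with $q=\ell+1$, and look for a cheapest permitted segment in which conflicting positions have different colors. One of the colorings is injective on the entries of an optimal segment, so this suffices.

Shift the interval to start at $0$, and place position $ak+b$, where $0\le b<k$, in row $a$ and column $b$. There are at most $65$ rows. We fill the columns from left to right by dynamic programming. For each row, the state records the first entry, the latest entry and the set of colors used. A new entry in row $a$ must avoid the colors used in earlier columns of rows $a$ and $a+1$. This checks exactly the conflicting pairs. Costs of steps within a row are added along the way, and costs of steps from one row to the next are added at the end. There are $2^{\OO(k)}|V|^{\OO(1)}$ states.
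\end{proof}

Below, a \emph{price} is a function $d:V(G)\to\mathbb N_0\cup\{\infty\}$ whose finite values are at most $\lambda n$.

\begin{lemma}\label{lem:short}
Let $\ell\le64k$, let $V_1,\ldots,V_\ell\subseteq V(G)$, and let $d$ be a price. In total time $\lambda(n+m)$, we can find for every vertex $v$ a snake walk $(p_1,\ldots,p_\ell)$ with $p_\ell=v$ and $p_x\in V_x$ for all $x$ that minimizes $d(p_1)$, whenever such a walk with finite $d(p_1)$ exists.
\end{lemma}

\begin{proof}
Add a new element $\star$ and put $V_0=\{\star\}$. Let $\omega_1(\star,u)=d(u)$, and let every later step cost $1$ along an edge and $\infty$ otherwise. Positions conflict when their distance is less than $k$.

For $i=1,\ldots,\ell$ and each vertex $v$, we compute a set $U_{i,v}$ of size $(\log k)^{\OO(k)}$ with the following property: every segment on $[0,i]$ that ends at $v$ has a $B$-substitute inside $U_{i,v}$ whenever $|B|\le\ell-i$. Put $U_{1,v}=\{\star,v\}$. For $i>1$, start with $U=\{\star,v\}$. For each neighbor $u$ of $v$ in turn, replace $U$ by a $(\star,v)$-core of the template restricted to the positions $[0,i]$ and the set $U\cup U_{i-1,u}$. The final set is $U_{i,v}$.

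To verify the property, consider a segment whose last two entries are $u$ and $v$. Its prefix on $[0,i-1]$ has a $(B\cup\{v\})$-substitute inside $U_{i-1,u}$. This substitute has $v$ only at positions where the prefix did. Appending $v$ therefore gives a $B$-substitute inside $U_{i-1,u}\cup\{v\}$. By transitivity, every set $U$ computed from the turn of $u$ onward contains a $B$-substitute.

Each core is computed over a set of size $\lambda$, so it takes time $\lambda$ by Lemmas~\ref{lem:core} and~\ref{lem:small}. There are $\OO(km)$ such computations. One more query over each set $U_{\ell,v}$ gives the required walks.
\end{proof}

\subsection{When the Route Has Long Passes}\label{sec:passes}

Let $S=V(\init)\cup V(\fin)$. A \emph{pass} of a route is a subwalk $sPt$ where $s,t\in S$ and the possibly empty walk $P$ avoids $S$. A \emph{loop} of a walk $(p_1,p_2,\ldots)$ is an interval $[i,j]$ with $p_i=p_j$ and $0<j-i<2k$. We show that passes of shortest routes have few loops.

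\begin{lemma}\label{lem:loops}
If $sPt$ is a pass of a shortest route $W$, then $P$ does not have eight pairwise disjoint loops.
\end{lemma}

\begin{proof}
Suppose that it does, and take each loop to be minimal under inclusion. Each loop then traces a cycle in $G-S$ of length at least $k$ and less than $2k$. A \emph{tour} of such a cycle from $u$ to $v$ makes one full turn from $u$ and continues in the same direction to $v$. It is a snake walk of length at least $k$ and less than $4k$.

Let $C$ and $C'$ be the cycles of the first and the eighth loop. If they intersect, then the first and last visits of $W$ to $C$ are at least $7k$ positions apart. Replace the part between these visits by a tour of $C$. The rest of $W$ avoids $C$, so the result is a shorter route.

Now let $C$ and $C'$ be disjoint, and let $\delta$ be the distance from the end of the first loop to the start of the eighth. Cutting out the six loops in between shows that there is a path $Q$ from $C$ to $C'$, with interior disjoint from both, of length at most $\delta-6k$. The part of $W$ from its first visit to $C$ to its last visit to $C'$ has length at least $\delta+2k$. Replace it by a tour of $C$, the path $Q$, and a tour of $C'$. Their total length is less than $\delta+2k$.

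The new walk consists of five snake walks: the old prefix, the first tour, the interior of $Q$, the second tour and the old suffix. The three in the middle are pairwise disjoint. The prefix avoids $C$ and is at least $k$ positions away from everything after the first tour, and the symmetric statement holds for the suffix. Since $C$ and $C'$ avoid $S$, the prefix begins with $\init$ and the suffix ends with $\fin$. So the new walk is a shorter route, a contradiction.
\end{proof}

\begin{definition}[{\bf Piece and Bridge}]
A \emph{piece} is a snake walk of size between $k$ and $31k$. It is \emph{plain} if its size is $k$. For $Y,Y'\in\mathcal Z$, it has \emph{type} $(Y,Y')$ if its first $k$ entries lie outside $Y$ and its last $k$ entries lie in $Y'$.

For $Z,Z'\in\mathcal Z$, a \emph{$(Z,Z')$-bridge} from $u\in Z$ to $v\notin Z'$ is a walk $uP_1\cdots P_jv$ with $j\ge1$ that satisfies two conditions. First, there are sets $Z=Z_0,Z_1,\ldots,Z_j=Z'$ in $\mathcal Z$ such that each $P_i$ is a piece of type $(Z_{i-1},Z_i)$. Second, at most $30k$ of the pieces $P_2,\ldots,P_j$ are not plain.
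\end{definition}

A bridge is a snake walk, because $Z_i$ separates the $k$ entries before the corresponding boundary from the $k$ entries after it. For the same reason, it remains a snake walk if we extend it backward from $u$ by a snake walk whose last $k$ entries lie in $Z$, and forward from $v$ by a snake walk whose first $k$ entries lie outside $Z'$.

\begin{lemma}\label{lem:split}
Let $sPt$ be a pass of a shortest route, where $P$ has size more than $62k$. Then $P=A\circ L\circ A'$, where $L$ is a $(Z,Z')$-bridge for some $Z,Z'\in\mathcal Z$, the walk $A$ is a piece whose last $k$ entries lie in $Z$, and $A'$ is a piece whose first $k$ entries lie outside $Z'$.
\end{lemma}

\begin{proof}
Write $P=(p_1,\ldots,p_q)$. Call position $x$ \emph{clean} if $k\le x\le q-k$ and the entries $p_{x-k+1},\ldots,p_{x+k}$ are distinct. Fix a maximal family of disjoint loops. By Lemma~\ref{lem:loops}, it has at most seven members. If $x\in[k,q-k]$ is not clean, then $[x-k+1,x+k]$ contains a loop and so meets a member of the family. Hence fewer than $2k+7\cdot4k=30k$ positions are not clean.

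Starting from position $0$, repeatedly cut $P$ after the first clean position that is at least $k$ beyond the previous cut, as long as there is one. Every part, including the last, has size at least $k$. A part of size $k+\delta$ contains at least $\delta$ positions that are not clean. So all parts are pieces, fewer than $30k$ of them are not plain, and there are at least three of them. At each cut, choose a member of $\mathcal Z$ that contains the preceding $k$ entries and avoids the following $k$ entries. Let $A$ and $A'$ be the first and last parts.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $Z,Z'\in\mathcal Z$ and let $d$ be a price. In total time $\lambda(n+m)$, we can compute for every vertex $v$ the minimum of $d(u)$ plus the length of a $(Z,Z')$-bridge from $u$ to $v$, taken over all $u$ and all such bridges. For any one $v$, an optimal bridge can be recovered within the same time, and its length is at most $\lambda n$.
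\end{lemma}

\begin{proof}
We maintain a table indexed by pairs $(v,Y)\in V(G)\times\mathcal Z$. It stores the least value of $d(u)$ plus length among the partial bridges $uP_1\cdots P_j$ considered so far that end at $v$ and have $Z_j=Y$. Initially, $(u,Z)$ has value $d(u)$ for $u\in Z$, and all other values are infinite. We use two operations, each taking time $\lambda(n+m)$.

The first operation appends one piece. For every size and every type $(Y,Y')$, we apply Lemma~\ref{lem:short}, where the price of a vertex is the least table value of $(v,Y)$ over its neighbors $v$.

The second operation appends any number of plain pieces, possibly none. It runs Dijkstra's algorithm, starting from the table values, on a digraph with nodes $(v,Y)$ and $(v,Y,Y',f,I)$, where $f\in\mathcal F$ and $I\subseteq[k]$. There are arcs of length $0$ from $(v,Y)$ to $(v,Y,Y',f,\emptyset)$ and from $(v,Y,Y',f,[k])$ to $(v,Y')$. There is an arc of length $1$ from $(v,Y,Y',f,I)$ to $(v',Y,Y',f,I\cup\{f(v')\})$ whenever $v'\in Y'\setminus Y$ is a neighbor of $v$ and $f(v')\notin I$. By the choice of $\mathcal F$, the sequences of entries that can be appended in this way are exactly the sequences of plain pieces with matching types.

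We apply the first operation and then the second. We then repeat this pair $30k$ more times, now also retaining the old table values. Finally, we append an edge from each $(v,Z')$ to the neighbors of $v$ outside $Z'$. This ranges over exactly the $(Z,Z')$-bridges. A recovered bridge comes from $\OO(k)$ pieces and $\OO(k)$ simple paths in a digraph with $\lambda n$ nodes, which bounds its length.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{lemma}\label{lem:links}
In time $\lambda(n+m)$, we can compute a set $\mathcal L$ of at most $\lambda$ links, each an edge or a bridge of length at most $\lambda n$, with the following property. If a shortest route exists and has at least $k-1$ moves, then some shortest route has the form $\init\circ L_1\circ\cdots\circ L_d\circ\fin$ with $L_i\in\mathcal L$.
\end{lemma}

\begin{proof}
We use two kinds of templates over $V(G)$. A \emph{short template} is specified by $\ell\in[62k+1]$. Its segments on $[0,\ell]$ are the snake walks of length $\ell$: steps cost $1$ along edges and $\infty$ otherwise, and positions conflict when their distance is less than $k$.

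A \emph{long template} is specified by $a,a'\in[k,31k]$ and $Z,Z'\in\mathcal Z$. It has a left part with $a+1$ positions, followed by a right part with $a'+1$ positions. Within each part, costs and conflicts are as in a short template. There are no conflicts between the parts. The last $k$ positions on the left have domain $Z$, and the first $k$ positions on the right have domain $V(G)\setminus Z'$. The step from $u$ to $v$ that joins the parts costs the length of a shortest $(Z,Z')$-bridge from $u$ to $v$.

A query within one part, or in a short template, is answered by Lemma~\ref{lem:short}. For a query that spans both parts, we apply Lemmas~\ref{lem:short}, \ref{lem:bridge} and~\ref{lem:short} in this order, using the costs found by each application as prices for the next. Thus every query takes time $\lambda(n+m)$.

There are $\lambda$ templates. For each of them and all $s,t\in S$, we compute an $(s,t)$-core $U$ by Lemma~\ref{lem:core}. We add to $\mathcal L$ both orientations of every edge of $G[U]$. For a long template, we also add a shortest $(Z,Z')$-bridge from $u$ to $v$ for all $u,v\in U$ for which one exists. The bounds on size and time follow.

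Let $\init\circ W\circ\fin$ be a shortest route. The walk $W$ is a concatenation of passes. By Lemma~\ref{lem:split}, each pass $sPt$ gives a segment from $s$ to $t$ in a short or long template, whose cost is at most the length of the pass. We replace the original passes one at a time. For a pass $sPt$, let $B$ consist of the $k-1$ entries before it and the $k-1$ entries after it in the current route. Take a $B$-substitute inside the corresponding core. In the long case, expand its joining step into the bridge in $\mathcal L$.

The result is a snake walk from $s$ to $t$ that is made of links and is no longer than the pass. Suppose that one of its entries equals an outside entry fewer than $k$ positions away. Then it is an entry of the substitute and belongs to $B$, so it is unchanged. The same repetition would have occurred before the replacement, which is impossible. Two outside entries on opposite sides keep their distance in the short case, and remain more than $k$ positions apart in the long case. Hence we still have a shortest route.
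\end{proof}

We can now state and prove our main theorem.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that solves \SG\ in time
\[
(\log k)^{\OO(k)}\cdot(k!+n+m)\cdot\log^{\OO(1)}n\;=\;(k!+n+m)^{1+o(1)}.
\]
Within the same time, it prints a shortest route, move by move, if a route exists.
\end{theorem}

\begin{proof}
For each $\ell<k-1$, the configurations $\init$ and $\fin$ determine the only candidate for a route with $\ell$ moves, and we test it directly. If none of these is a route, we apply Lemma~\ref{lem:search} to the links of Lemma~\ref{lem:links}. This finds a shortest route, if there is one, as a list of at most $\lambda k!$ links.

The configuration at the end of a bridge is determined by the bridge. So no bridge appears twice in the list, since otherwise the route could be shortened. The route therefore has at most $\lambda(k!+n)$ moves, and it can be printed within the stated time. The second form of the bound follows from $k\log\log k=o(\log k!)$.
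\end{proof}

\section{Lower Bounds on General Graphs}\label{sec:lower}

In this section, we make a snake of size $k$ simulate a computation on $k\log k-\OO(k\log\log k)$ bits. We first reduce the reconfiguration of a packing of paths to \SG\ (Section~\ref{sec:ring}). We then build a packing instance that consists of a large memory and a small controller (Sections~\ref{sec:construct} and~\ref{sec:correct}). Finally, we program the controller (Sections~\ref{sec:program} and~\ref{sec:end}).

\subsection{From Packings to Snakes}\label{sec:ring}

\begin{definition}[{\bf Packing Instance}]
A \emph{packing instance} consists of a graph $R$, an integer $h\ge0$, and $p\ge2$ \emph{stations}. Each station has a set of \emph{entrances} and a set of \emph{exits} in $V(R)$, and may be declared \emph{skippable}. Its \emph{options} are the simple paths in $R$ from an entrance to an exit, together with the empty path if it is skippable.

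A \emph{packing} chooses pairwise vertex-disjoint options, one for each station. It is \emph{feasible} if it leaves at most $h$ vertices of $R$ uncovered. A \emph{change} passes from one feasible packing to another by replacing the option of one station. The change is \emph{elementary} if it replaces $YXY'$ by $YX'Y'$, where $X$ and $X'$ are disjoint. Any of these four paths may be empty.
\end{definition}

\begin{lemma}\label{lem:ring}
Given feasible packings $\mathcal P,\mathcal P'$ and an integer $k\ge|V(R)|+p(h+4)$, we can construct in time $k^{\OO(1)}$ an instance of \SG\ with a snake of size $k$ and $n=k+h$ such that the following hold.
\begin{enumerate}[(i)]
\item If there is a route with $\ell$ moves, then at most $\ell$ changes lead from $\mathcal P$ to $\mathcal P'$.
\item If elementary changes lead from $\mathcal P$ to $\mathcal P'$, then there is a route.
\end{enumerate}
\end{lemma}

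\begin{proof}
Add to $R$ disjoint paths $T_1,\ldots,T_p$, called \emph{buffers}, each with at least $h+4$ vertices, so that there are $k+h$ vertices in total. Indices are taken modulo $p$. Let $a_i$ and $b_i$ be the first and last vertices of $T_i$. Join $b_i$ to the entrances of station $i$, and join $a_{i+1}$ to its exits. If the station is skippable, also join $b_i$ to $a_{i+1}$.

A packing $\mathcal Q=(O_1,\ldots,O_p)$ gives the cycle $T_1O_1\cdots T_pO_p$, which has at least $k$ vertices if and only if $\mathcal Q$ is feasible. In that case, let $\conf(\mathcal Q,i)$ consist of the $k$ consecutive vertices of this cycle that end at the second vertex of $T_i$. It misses at most $h$ vertices of the cycle, all in $T_i$, so it determines $\mathcal Q$ and $i$. Put $\init=\conf(\mathcal P,1)$ and $\fin=\conf(\mathcal P',1)$.

For (i), suppose that a route reaches $\conf(\mathcal Q,i)$ and continues. The head is forced along $T_i$ to $b_i$. At that moment, the snake contains the part $Y$ of the cycle from $b_{i+1}$ to $b_i$. Let $x$ be the next inner vertex of a buffer that the head visits; it exists because the route ends at such a vertex. Let $Q$ be the sequence visited strictly between $b_i$ and $x$.

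Up to and including the arrival at $x$, the tail cannot reach $b_{i+1}$. Otherwise, at least $h+1$ inner vertices of $T_{i+1}$ would be unoccupied, whereas $n-k=h$. Hence $YQx$ is a simple path. The only end of a buffer outside $Y$ is $a_{i+1}$. So $x$ is the second vertex of $T_{i+1}$, and $Q=O'a_{i+1}$ for an option $O'$ of station $i$ that is disjoint from the other chosen options. Let $\mathcal Q'$ be the packing with $O'$ in place of $O_i$. The snake is a simple path, so it does not extend back to the old position of $a_{i+1}$. It therefore lies along the cycle of $\mathcal Q'$. Thus $\mathcal Q'$ is feasible and the snake is at $\conf(\mathcal Q',i+1)$. Induction proves (i).

For (ii), the snake can travel around the cycle of a feasible packing indefinitely. For an elementary change, write the old and new cycles as $YX$ and $YX'$, where $X$ and $X'$ are disjoint. In the walk $\cdots YXYXYX'YX'\cdots$, equal entries are at least the length of one of the two cycles apart. So it is a snake walk, and it takes the snake from the old cycle to the new one.
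\end{proof}

\subsection{Construction of the Packing Instance}\label{sec:construct}

Fix integers $2\le g\le w$. We first describe the system that the packings will represent.

\begin{definition}[{\bf Memory}]
A \emph{cell} is a triple $\gamma=(\alpha,\beta,j)\in[g]^3$. A \emph{memory} assigns an injection $\pi_\gamma:[w]\to[w+1]$ to every cell. It is \emph{settled} if every $\pi_\gamma$ is a permutation of $[w]$. We also let $\pi_{\alpha,\beta,0}$ be the identity on $[w]$. Two triples $(\alpha,j,u)$ and $(\beta,j',v)$ in $[g]^2\times[w]$, in this order, \emph{match} if $j=j'$ and some $i\in[w]$ satisfies $\pi_{\alpha,\beta,j-1}(i)=u$ and $\pi_{\alpha,\beta,j}(i)=v$.
\end{definition}

\begin{definition}[{\bf Controller}]
A \emph{controller} has variables $x$, each with a domain $D_x$ of size at most $g^2w$. They include $y$ and $z$ with domain $[g]^2\times[w]$, a variable $c$ with domain $[g]^3$, and $\rdv$ and $\wrv$ with domain $\{0,1\}$. An \emph{atom} is a condition $(x,x')\in\rho$, where $\rho\subseteq D_x\times D_{x'}$ and possibly $x=x'$. It is false if one of its variables is undefined. The controller also has a formula $\Psi$, which is a conjunction of nonempty disjunctions of atoms.

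A \emph{state} consists of a memory and a partial assignment to the variables such that:
\begin{enumerate}
\item[(S1)] $\Psi$ is true.
\item[(S2)] Either $\rdv=0$, or $y$ and $z$ are defined and match.
\item[(S3)] If $\pi_\gamma$ takes the value $w+1$, then $\wrv=1$ and $c=\gamma$.
\end{enumerate}
A \emph{step} passes from one state to another by defining one variable, undefining one variable, or altering one value $\pi_\gamma(i)$.
\end{definition}

Steps are reversible. Two permutations of $[w]$ cannot differ in exactly one value, so a step that alters $\pi_\gamma$ requires $\wrv=1$ and $c=\gamma$. We treat the number of variables and the number of atoms in $\Psi$ as constants.

\paragraph{Variables.} Add to the clauses of $\Psi$ a \emph{reading clause}, whose only atom is $\rdv=0$. Give each variable $x$ one \emph{use} for every argument place that it fills in an atom of these clauses, and one \emph{extra use}. Number its uses $1,\ldots,a_x$.

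Create a path $K_x$ and, for each $d\in D_x$, a path $P_{x,d}$, all on $a_x$ vertices. These paths are components of $R$. For each $d\in D_x$ and $i\in[a_x]$, create a vertex $q_{x,d,i}$, called a \emph{pin}. Add the following stations.
\begin{itemize}
\item The \emph{selector} $(x,d)$ has the first vertices of $K_x$ and $P_{x,d}$ as entrances, and their last vertices as exits. Its options are these two paths.
\item The \emph{wire} $(x,d,i)$ has $q_{x,d,i}$ and the $i$-th vertex of $P_{x,d}$ as both entrances and exits. Its options are these two single vertices.
\end{itemize}
In a packing, we set $x=d$ if selector $(x,d)$ takes $K_x$, and leave $x$ undefined if no selector does. A pin is \emph{released} if its wire does not take it. The pin $q_{x,d,i}$ can be released only if $x=d$, so each use has at most one released pin.

\paragraph{Clauses.} For an atom $(x,x')\in\rho$ with uses $i$ and $i'$, join $q_{x,d,i}$ to $q_{x',d',i'}$ for every $(d,d')\in\rho$. Each clause is a station. Its entrances are the pins of the first arguments of its atoms, and its exits are the pins of the second arguments. The reading clause is the only skippable station. In a packing, a nonempty option of a clause is an edge between two released pins, so it certifies a true atom.

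\paragraph{Memory.} For each $(\alpha,\beta)\in[g]^2$, create a \emph{band} with layers $0,\ldots,g$. Layer $j$ has the vertices $(\alpha,\beta,j,u)$ for $u\in[w]$. For $j\ge1$, it also has a \emph{spare} vertex $(\alpha,\beta,j,w+1)$. Consecutive layers of a band are completely joined. Each spare also has a private neighbor of degree one, outside the band.

Join the pin of the extra use of $\wrv$ with value $1$ to all pins of the extra use of $c$. Add the following stations.
\begin{itemize}
\item The \emph{row} $(\alpha,\beta,i)$, for $i\in[w]$, has the entrance $(\alpha,\beta,0,i)$. Its exits are the vertices in layer $g$ of its band.
\item The \emph{keeper} of a cell $\gamma$ has two entrances: the spare of $\gamma$, and the extra pin of $c$ with value $\gamma$. Its exits are the private neighbor of this spare, and the extra pin of $\wrv$ with value $1$.
\end{itemize}
A keeper has two options, both single edges. In a packing, it holds its spare unless $\wrv=1$ and $c=\gamma$.

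\paragraph{Ports.} The pins of the extra uses of $y$ and $z$ are called \emph{ports}. Join the $y$-port with value $(\alpha,j,u)$ to $(\alpha,\beta,j-1,u)$ for every $\beta$. Join the $z$-port with value $(\beta,j,v)$ to $(\alpha,\beta,j,v)$ for every $\alpha$. Finally, join every $y$-port to every $z$-port with the same $j$.

\medskip
Let $\mu$ be the number of clauses, including the reading clause, and put $h=\sum_xa_x-2\mu$. This is a nonnegative constant. The graph $R$ has $g^3w+\OO(g^2w)$ vertices, and there are $\OO(g^2w)$ stations.

\subsection{The Correctness of the Packing Instance}\label{sec:correct}

\begin{lemma}\label{lem:rows}
In every packing, each row visits exactly one vertex in each layer of its band, in the order of the layers. It visits nothing else, except that one row may pass through the two released ports between two consecutive layers. If it does, then $y$ and $z$ match in the memory described by the rows.
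\end{lemma}

\begin{proof}
A row starts and ends in its own band, and cannot use the private neighbor of a spare. Consider a maximal subpath of its option outside the band. This subpath begins and ends with ports. They are distinct, because a port has at most one neighbor in any band. So they are the released $y$-port $(\alpha,j,u)$ and the released $z$-port $(\beta,j',v)$.

The only band adjacent to both ports is $(\alpha,\beta)$, so this is the band of the row. Any vertices strictly between the two ports would lie in a single other band adjacent to both, which is impossible. Hence the ports are adjacent, $j=j'$, and the subpath connects $(\alpha,\beta,j-1,u)$ with $(\alpha,\beta,j,v)$. We call this pair of ports the \emph{probe}.

Delete the probe from its row, if there is one. Each band now carries $w$ disjoint paths from layer $0$ to layer $g$, and each path meets every layer. At most one spare is available, so each path has $g+1$ or $g+2$ vertices. The second possibility is excluded because the band is bipartite. Thus the rows describe a memory: row $(\alpha,\beta,i)$ visits $(\alpha,\beta,j,\pi_{\alpha,\beta,j}(i))$. The row that takes the probe witnesses the match.
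\end{proof}

We now count the covered vertices. The selectors and wires of $x$ cover $2a_x|D_x|$ vertices, while $a_x+2a_x|D_x|$ vertices were created for $x$. The keepers and the rows, without the probe, cover as many vertices as there are in the bands and among the private neighbors. Each clause that is not skipped covers two vertices. So the number of uncovered vertices is $h$, increased by $2$ if the reading clause is skipped and decreased by $2$ if the probe is taken.

Therefore, a packing is feasible if and only if it takes the probe or does not skip the reading clause. This gives (S2), and the clauses and keepers give (S1) and (S3). Hence \emph{every feasible packing represents a state}.

Conversely, every state is represented by a \emph{tidy} packing, defined as follows. All pins of defined values are released. The keeper of $\gamma$ takes its pins if and only if $\wrv=1$ and $c=\gamma$. The probe is taken if and only if $y$ and $z$ are defined and match. Each clause takes a true atom, except that the reading clause may be skipped when the probe is taken. Tidy packings are feasible and can be computed in polynomial time.

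\begin{lemma}\label{lem:steps}
A change either preserves the represented state or performs one step. If two states are equal or differ by a step, then any tidy packings of them are connected by elementary changes.
\end{lemma}

\begin{proof}
A change at a selector defines or undefines one variable. A change at a wire, clause or keeper preserves the state. In a change at a row, the other rows of its band leave it only one vertex in each layer whose spare is unavailable. So at most one value of the memory is altered.

For the second statement, tidy packings of the same state differ only at clause stations. Different options of a clause are disjoint in these packings, so we can switch them one at a time. By reversibility, it remains to consider two kinds of steps.

To define $x=d$, move its selector to $K_x$ and then its wires to $P_{x,d}$. Next, move a keeper and insert the probe if the new state requires it. True atoms stay true, and the number of covered vertices never decreases.

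To alter $\pi_\gamma(i)$ when $\rdv=0$, first put the reading clause on its atom and remove the probe, if present. Then replace the vertex in the row, and insert the probe if the new state requires it. When $\rdv$ is not $0$, the variables $y$ and $z$ match in both states. The vertex given up by the row is unused afterward, so it is not one of the two vertices that the probe connects. We can therefore replace it directly. All these changes are elementary.
\end{proof}

\subsection{Programming the Controller}\label{sec:program}

Let $\Phi$ be a fixed property of tuples $(g,w,T,M)$ that is decidable in deterministic logarithmic space. Here $T$ is a $w\times w$ binary matrix and $M$ is a settled memory. For given $g$, $w$ and $T$, call $M$ \emph{valid} if $\Phi$ holds. A \emph{rewrite} passes from one valid memory to another by replacing the permutation in one cell.

\begin{lemma}\label{lem:program}
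There are constants $h$ and $C_0$, depending only on $\Phi$, such that the following holds for all sufficiently large $w$ and all $2\le g\le w$. Given $T$, valid memories $M$ and $M'$, and $k\ge g^3w+C_0g^2w$, we can construct in time $k^{\OO(1)}$ an instance of \SG\ with a snake of size $k$ and $n=k+h$. It has a route if and only if rewrites lead from $M$ to $M'$. The number of moves of any route is at least the minimum number of rewrites.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:ring} and~\ref{lem:steps}, it suffices to build a controller of constant size and two states for which the same statements hold with steps in place of moves.

\smallskip
\noindent{\bf A verifier.} We use a deterministic program with a constant number of registers $x_1,x_2,\ldots$ over $[w]$. It has three kinds of instructions:
\begin{itemize}
\item set a register to a given function of a register;
\item branch on a given binary relation between two registers;
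\item \emph{look up}: if $(x_1,x_2,x_3)$ is a cell, replace $x_4=\pi_{x_1,x_2,x_3-1}(i)$ by $\pi_{x_1,x_2,x_3}(i)$, and otherwise halt without accepting.
\end{itemize}
The functions and relations may depend on $g$, $w$ and $T$.

Such a program can test validity. Encode $(g,w,T,M)$ by a string indexed by $[w]^5$ in lexicographic order. The symbol at $(\alpha,\beta,j,i,u)$ records $T[i,u]$, whether $(\alpha,\beta,j)$ is a cell, and, if so, whether $\pi_{\alpha,\beta,j}(i)=u$. Apply Proposition~\ref{prop:heads}. Each head is stored in five registers and is moved by incrementing or decrementing them; contact with an endmarker is kept in the program counter. To read a symbol, the program obtains $\pi_{\alpha,\beta,j}(i)$ from $i$ by lookups in layers $1,\ldots,j$.

A \emph{snapshot} consists of the program counter and the registers. We let the program reset its registers before accepting. It then has one initial snapshot $\start$ and one accepting snapshot $\acc\ne\start$, which has no successor. For a settled memory, form the undirected graph that joins each snapshot to its successor. The program is deterministic, so the two ends of an edge either both lead to $\acc$ or both do not. Hence $\start$ and $\acc$ are connected if and only if the memory is valid.

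\smallskip
\noindent{\bf The controller.} In addition to the five required variables, we use two tuples $X$ and $X'$ of variables that hold snapshots, and a binary variable $\side$. Let $\mathrm{Def}(\cdot)$ say that the given variables are defined.

Let $\mathrm{Succ}(X,X')$ say that both tuples are defined and that $X'$ is the successor of $X$. This is a disjunction, over instructions and branch outcomes, of conjunctions of atoms. For a lookup, the new value of the fourth register is expressed by
\[
\rdv=1\ \wedge\ y=(x_1,x_3,x_4)\ \wedge\ z=(x_2,x_3,x'_4),
\]
with one atom for each coordinate. By (S2), this forces the correct value of $x'_4$ when the memory is settled. Let $\mathrm{At}(\sigma)$ stand for $\side=0\wedge X=\sigma$. The formula $\Psi$ is the conjunction of the following three formulas, converted to clauses by distributivity:
\begin{align}
&\bigl(\side=0\wedge\mathrm{Def}(X)\bigr)\vee\bigl(\side=1\wedge\mathrm{Def}(X')\bigr)\vee X=X'\vee\mathrm{Succ}(X,X'),\label{eq:run}\\
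&\wrv=0\vee\mathrm{At}(\start),\label{eq:write}\\
&\mathrm{Def}(c)\vee\mathrm{At}(\acc).\label{eq:cell}
\end{align}
Thus the cell $c$ can be altered only at $\start$, and another cell can be selected only at $\acc$. The initial and final states have the memories $M$ and $M'$. In both, $X=X'=\start$, $\side=\rdv=\wrv=0$, $c=(1,1,1)$, and $y$ and $z$ are undefined.

\smallskip
\noindent{\bf From steps to rewrites.} Let the \emph{current snapshot} be $X'$ if $\side=1$, and $X$ otherwise. By~\eqref{eq:run}, it is always fully defined. It can therefore change only when $\side$ passes between $1$ and undefined. At that moment, $X=X'$ or $\mathrm{Succ}(X,X')$ holds. So while the memory is fixed and settled, the current snapshot moves along edges of the graph of snapshots.

Consider a sequence of steps from the initial state to the final state. Call a state in it a \emph{checkpoint} if it is the first, the last, or satisfies $\mathrm{At}(\acc)$. When $\mathrm{At}(\acc)$ holds, the memory is settled by~\eqref{eq:write} and (S3). Moreover, it has not been altered since $\mathrm{At}(\start)$ last held. The current snapshot has thus moved from $\start$ to $\acc$ under this memory, which must be valid. Hence all checkpoints have valid memories.

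Strictly between consecutive checkpoints, $c$ is defined by~\eqref{eq:cell}, and so it is constant. Therefore the memories at consecutive checkpoints differ in at most one cell. This gives a sequence of rewrites that is no longer than the sequence of steps.

\smallskip
\noindent{\bf From rewrites to steps.} Suppose that $X=X'$, that $\side=\rdv=\wrv=0$, and that $c$ is defined. One instruction is executed as follows. Set $X'$ to the successor of $X$. For a lookup, also define $y$ and $z$ accordingly and then set $\rdv=1$. Switch $\side$ to $1$, restore $\rdv=0$, and undefine $y$ and $z$. Then copy $X'$ into $X$ and switch $\side$ back to $0$. Each reassignment passes through the undefined value, and (S1)--(S3) hold throughout.

Thus, under a valid memory, we can move between $\start$ and $\acc$ in both directions. To rewrite a cell $\gamma$, go to $\acc$, set $c=\gamma$, return to $\start$, and set $\wrv=1$. Any two values of $\pi_\gamma$ can now be exchanged in three steps by using the value $w+1$, so we can install any permutation. Then set $\wrv=0$. After the last rewrite, one more trip to $\acc$ restores $c$.
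\end{proof}

\subsection{Conclusion of the Proof}\label{sec:end}

By a \emph{machine} we mean a deterministic Turing machine with a read-only input tape and one binary work tape. The work tape has a given number $N$ of bits, initially zero, and the machine can sense its two ends. Inputs have at most $N$ bits.

\begin{lemma}\label{lem:machine}
For every machine $\mathcal A$, there are constants $h$ and $C$ such that the following holds for all sufficiently large $k$. Given $N\le k\log k-Ck\log\log k$ and an input for $\mathcal A$, we can construct in time $k^{\OO(1)}$ an instance of \SG\ with a snake of size $k$ and $n=k+h$. It has a route if and only if $\mathcal A$ accepts the input with a work tape of $N$ bits. In that case, the number of moves of every route is at least the running time of $\mathcal A$.
\end{lemma}

\begin{proof}
We first let permutations store words. For a permutation $\pi$ of $[w]$, consider the numbers
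\[
e_i=|\{i'<i:\pi(i')<\pi(i)\}|\in[0,i-1],\qquad i\in[w].
\]
Every sequence of numbers in these ranges arises from exactly one permutation. Concatenating the $\lfloor\log i\rfloor$ lowest bits of each $e_i$ maps the permutations onto the words of $b=\sum_i\lfloor\log i\rfloor\ge w\log w-3w$ bits. This map is computable in logarithmic space, and a preimage is computable in polynomial time.

The \emph{header} of $\mathcal A$ consists of its control state and head positions. We may assume, without shortening its runs, that $\mathcal A$ clears its tape and resets its heads before accepting, and that each transition alters only the header or only one tape bit. For the latter, it writes a bit in a separate control state: it corrects the scanned bit if it is wrong, and otherwise moves on.

We reserve one cell for a \emph{label}. In each other cell we use $b'=b-\OO(\log w)$ bits, and these words together form a string $\zeta$. A configuration of $\mathcal A$ is written with its header in the first word and its tape in the remaining $g^3-2$ words, padded with zeros. Let $\mathcal H$ be the undirected graph that joins the string of each configuration to that of its successor. By determinism, the initial and accepting configurations are connected in $\mathcal H$ if and only if $\mathcal A$ accepts. Their distance is then the running time, because the number of remaining transitions changes by one along each edge.

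A \emph{field} is the header or a single tape bit. A label names a field $J$, two values $\xi$ and $\xi'$ for it, and a word $\chi$ of $b'$ bits. We will have $N\le w^2$, so the label fits in $b$ bits for a suitable choice of $b'$. Declare a memory valid if the following conditions hold.
\begin{enumerate}[(i)]
\item The value of $J$ in $\zeta$ is $\xi$ or $\xi'$.
\item Either $\xi=\xi'$, or the two strings obtained from $\zeta$ by writing $\xi$ and $\xi'$ in $J$ are adjacent in $\mathcal H$.
\item After $J$ is set to zero, the bitwise sum modulo $2$ of the words of $\zeta$ equals $\chi$.
\end{enumerate}
With $N$ and the input stored in $T$, this is a logarithmic-space property $\Phi$ that depends only on $\mathcal A$.

A rewrite of the label leaves $\zeta$ unchanged. A rewrite of another cell affects only one word, so by (iii) it changes nothing in $\zeta$ outside $J$. By (i) and (ii), it then preserves $\zeta$ or follows an edge of $\mathcal H$. Conversely, any edge of $\mathcal H$ can be followed by rewriting first the label and then one word. Let $M$ and $M'$ encode the initial and accepting configurations, with labels in which $\xi=\xi'$.

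Take $C_0$ and $h$ from Lemma~\ref{lem:program}, and put $g=\lceil\log k\rceil$ and $w=\lfloor k/(g^3+C_0g^2)\rfloor$. Then $w=\Theta(k/\log^3k)$. For large $k$, we have $g\le w$, and the $w^2$ bits of $T$ suffice for $N$ and the input. The number of available tape bits is
\[
(g^3-2)b'\ge(g^3-2)w(\log w-4)\ge k\log k-Ck\log\log k
\]
for a suitable constant $C$. Lemma~\ref{lem:program} completes the proof.
\end{proof}

Both lower bounds now follow.

\begin{theorem}\label{thm:long}
There is a constant $h$ such that, for every sufficiently large $k$, some instance of \SG\ with a snake of size $k$ and $k+h$ vertices has a route, but every route has at least $k!/(\log k)^{\OO(k)}$ moves.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:machine} to a machine that counts through all $2^N$ contents of its tape and then accepts, with $N=\lfloor k\log k-Ck\log\log k\rfloor$. Every route has at least $2^N\ge k^k/(2(\log k)^{Ck})$ moves.
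\end{proof}

\begin{theorem}\label{thm:dec}
If \SG\ can be decided in time $k^{ck}n^{\OO(1)}$ for a constant $c>0$, then for every machine, acceptance with a work tape of $N$ bits can be decided in time $2^{(c+o(1))N}$. Moreover, there is a constant $h$ such that \SG\ is \textsf{PSPACE}-complete on instances with $n=k+h$.
\end{theorem}

\begin{proof}
Given $N$, apply Lemma~\ref{lem:machine} with the least admissible $k$. Then $k\log k=(1+o(1))N$ and $n=k+\OO(1)$, which proves the first statement. For the second, apply the lemma to a machine for a \textsf{PSPACE}-complete language, with $N$ polynomial in the input length. Membership in \textsf{PSPACE} follows from Savitch's theorem, since a route can be guessed one move at a time.
\end{proof}

\section{Conclusion and Directions for Future Research}

A shortest route for a snake can be found and printed in time $(k!+n+m)^{1+o(1)}$, and the factorial term is unavoidable because shortest routes can be that long. For the decision problem, our lower bound is a reduction and not an unconditional statement: any improvement of the exponent would carry over to all linear-space computations.

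Three questions remain. First, our upper and lower bounds differ by a factor of $(\log k)^{\OO(k)}\log^{\OO(1)}n$, and we do not know whether a shortest route can have $k!/2^{\OO(k)}$ moves when $n=\OO(k)$. Second, our memory is built from large complete bipartite graphs, so it is natural to ask whether planar graphs admit a $2^{\OO(k)}n^{\OO(1)}$-time algorithm. Third, Lemma~\ref{lem:core} allows arbitrary conflicts between positions, and it would be interesting to see whether it gives additive running times for other motion planning problems.

\begin{thebibliography}{99}

\bibitem{After} \emph{After ETH: Subexponential parameterized algorithms for undirected paths and cycles}. Preprint, arXiv:2612.13406, 2026.

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42 (1995), 844--856.

\bibitem{Bol} B. Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

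\bibitem{CP} M. Cygan and M. Pilipczuk. Exact and approximate bandwidth. \emph{Theoret. Comput. Sci.} 411 (2010), 3701--3713.

\bibitem{BO} M. De Biasi and T. Ophelders. The complexity of Snake. In \emph{FUN 2016}, LIPIcs 49, 11:1--11:13.

\bibitem{DEH} E. D. Demaine, D. Eppstein, A. Hesterberg, K. Jain, A. Lubiw, R. Uehara and Y. Uno. Reconfiguring undirected paths. arXiv:1905.00518, 2019.

\bibitem{Fei} U. Feige. Coping with the NP-hardness of the graph bandwidth problem. In \emph{SWAT 2000}, 10--19.

\bibitem{FKR} T. Fluschnik, L. Kellerhals and M. Renken. Locally rainbow paths. arXiv:2402.12905, 2024.

\bibitem{FLPS} F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63 (2016), article 29.

\bibitem{GMS} D. Graafsma, B. Manthey and A. Skopalik. Playing Snake on a graph. arXiv:2506.21281, 2025.

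\bibitem{GSZ} S. Gupta, G. Sa'ar and M. Zehavi. The parameterized complexity of motion planning for snake-like robots. arXiv:1903.02445, 2019. Journal version: \emph{J. Artificial Intelligence Res.} 69 (2020), 191--229.

\bibitem{Har} J. Hartmanis. On non-determinancy in simple computing devices. \emph{Acta Informatica} 1 (1972), 336--344.

\bibitem{IV} S. Irnich and D. Villeneuve. The shortest-path problem with resource constraints and $k$-cycle elimination for $k\ge3$. \emph{INFORMS J. Comput.} 18 (2006), 391--406.

\bibitem{LP} H. R. Lewis and C. H. Papadimitriou. Symmetric space-bounded computation. \emph{Theoret. Comput. Sci.} 19 (1982), 161--187.

\bibitem{NSS} M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS 1995}, 182--191.

\bibitem{Tuza} Zs. Tuza. Inequalities for two set systems with prescribed intersections. \emph{Graphs Combin.} 3 (1987), 75--80.

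\end{thebibliography}

\end{document}
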